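\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{\bf An Elementary Proof of the Magic Identities
in the Minkowski Metric Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``magic identities'' of J.~M.~Drummond, J.~Henn, V.~A.~Smirnov and
E.~Sokatchev say that the conformal four-point integral of a box diagram
depends only on the number of loops. Their Minkowski metric version, in which
the cycles of integration are nested copies of $U(2)$, was proved by M.~Libine
using representations of $U(2,2)$.

We give a short proof of Libine's theorem by evaluating the integrals.
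Every $n$-loop box integral equals the average of $1/Q_{t_1 \cdots t_n}$ over
the cube $[0,1]^n$, where $Q_t$ is an explicit quadratic polynomial in $t$.
This follows by induction from a single identity for an integral over $U(2)$.

The prerequisites are Schur's orthogonality relations, Stokes' theorem and
the identity theorem for holomorphic functions.
\end{abstract}

\section{Introduction}

The subject of this article is the family of conformal four-point integrals
$l^{(n)}(Z_1,Z_2;W_1,W_2)$ attached to the $n$-loop box diagrams.
Such a diagram is grown one loop at a time, with four choices at each step.
Drummond, Henn, Smirnov and Sokatchev \cite{DHSS} discovered that in the
Euclidean metric the integral does not depend on these choices,
and called the resulting equalities the ``magic identities''.

In the Minkowski metric one has to prescribe cycles of integration that avoid
the poles of the integrand. Libine described such cycles in \cite{L2} and
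proved the magic identities for them in \cite{L3}.
His proof, the only one we are aware of, has two stages.
In \cite{L1,L2} each integral is turned into a $\mathfrak{u}(2,2)$-equivariant
operator on a tensor product of two spaces of harmonic polynomials, and the
eigenvalue of this operator on each irreducible component is computed.
In \cite{L3} the structure of a larger, reducible representation is used to
show that the integral is harmonic in each variable, and hence can be
recovered from the operator.

We replace both stages with a direct calculation. The variables are complex
$2 \times 2$ matrices, and $N$ denotes the determinant. Put
\begin{multline}  \label{Q}
Q_t(Z_1,Z_2;W_1,W_2) = t \, N(Z_1-W_1) N(Z_2-W_2)
+ (1-t) \, N(Z_1-W_2) N(Z_2-W_1) \\
- t(1-t) \, N(Z_1-Z_2) N(W_1-W_2).
\end{multline}
We show that, for every $n$-loop box diagram,
\begin{equation}  \label{formula}
l^{(n)}(Z_1,Z_2;W_1,W_2) = \int_{[0,1]^n}
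\frac{dt_1 \cdots dt_n}{Q_{t_1 \cdots t_n}(Z_1,Z_2;W_1,W_2)},
\end{equation}
where the subscript of $Q$ is the product of the $t_k$'s.
The reason is that each of the four ways of adding a loop turns $1/Q_s$ into
$\int_0^1 dt/Q_{st}$. Indeed, once two of the four points are moved to
$0$ and $\infty$, adding a loop becomes a convolution on $U(2)$ that multiplies
the character of the $k$-th symmetric power of $\BB C^2$ by
$\frac1{k+1} = \int_0^1 t^k \,dt$.
Only definitions are taken from \cite{L1,L2,L3}.
Harmonicity plays no part in the proof and comes out as a corollary.

Several ingredients have been used before.
The symmetry of the cross-ratios under a double transposition of the four
points is the central idea of \cite{DHSS}; it appears here as the symmetry of
$Q_t$ in the indices $1$ and $2$.
Sending a point to infinity is a standard device for ladder diagrams
\cite{B,DHSS}. Expanding $1/N$ in characters is the Gegenbauer polynomial
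technique of \cite{CKT} and, in the present setting, Proposition 25 of
\cite{FL1}. The integral in our Lemma \ref{triangle} was essentially computed
by Frenkel and Libine in the lines preceding Theorem 15 of \cite{FL2},
and the factor $\frac1{k+1}$ also occurs in Lemma 18 of \cite{L1}.
Finally, (\ref{formula}) is a counterpart of the formula of Usyukina and
Davydychev \cite{UD}, who wrote the Euclidean ladder integrals as
one-dimensional integrals with a quadratic denominator.
The two families of functions are different: at $n$ loops theirs involves the
polylogarithm $\Li_{2n}$, while (\ref{formula}) involves only $\Li_n$
(Corollary \ref{consequences}).

Here is an outline. Section \ref{fd-section} defines the integrals and their
cycles and states the magic identities (Theorem \ref{magic}).
Section \ref{preliminaries} contains two lemmas: an integral over $U(2)$ and
the non-vanishing of $Q_t$.
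In Section \ref{proof-section} we derive the main identity
(Proposition \ref{composition}) and deduce the theorem from it.

\section{Conformal Four-Point Integrals and Magic Identities} \label{fd-section}

The definitions and normalizations in this section agree with those of
\cite{L3}.

\subsection{Some Notations}

We identify the complexified quaternions $\HC$ with the complex $2 \times 2$
matrices $Z=(z_{ij})$ and write $N(Z)=\det Z$. This is a quadratic form;
in particular, $N(-Z)=N(Z)$.
Let $|v|$ be the Hermitian norm on $\BB C^2$ and $\|Z\|$ the operator norm.
For $r>0$, put $U(2)_r = \{ rU ;\: U \in U(2) \}$ and
\begin{align*}
\BB D^+_r &= \{ Z ;\: ZZ^*<r^2 \}
= \{ Z ;\: |Zv|<r|v| \text{ for all } v \ne 0 \}, \\
\BB D^-_r &= \{ Z ;\: ZZ^*>r^2 \}
= \{ Z ;\: |Zv|>r|v| \text{ for all } v \ne 0 \}.
\end{align*}
Thus $Z-W$ is invertible whenever $Z \in \BB D^-_r$ and $W \in \BB D^+_r$.
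Both open sets are connected: $\BB D^+_r$ is convex, and $Z \mapsto Z^{-1}$
identifies $\BB D^-_r$ with the complement of the complex hypersurface $N=0$
in $\BB D^+_{1/r}$.

Let $dV = \frac14 dz_{11} \wedge dz_{12} \wedge dz_{21} \wedge dz_{22}$.
The linear map $Z \mapsto AZB$ multiplies $dV$ by $N(A)^2 N(B)^2$, so the form
$dV/N(Z)^2$ is invariant under left and right multiplications.
The orientation of $U(2)_r$ is the one for which this form has integral
$-2\pi^3 i$. Consequently,
\begin{equation}  \label{Haar}
\frac i{2\pi^3} \int_{U(2)_r} f(Z) \,\frac{dV}{N(Z)^2}
= \int_{U(2)} f(rU) \,dU,
\end{equation}
where $dU$ is the Haar measure of total mass one.

\subsection{Box Diagrams and Their Integrals}

An $n$-loop box diagram has four external vertices $Z_1,Z_2,W_1,W_2$,
internal vertices $T_1,\dots,T_n$, edges of two kinds (solid and dashed)
and a partial ordering $\prec$ of the vertices.
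In the one-loop diagram, $T_1$ is joined to each external vertex by a solid
edge, and $W_1,W_2 \prec T_1 \prec Z_1,Z_2$.

An $n$-loop diagram arises from an $(n-1)$-loop diagram by
{\em attaching a slingshot} at an external vertex $Y$.
That vertex is renamed $T_n$ and keeps all of its edges and order relations.
One then adds a new external vertex called $Y$, solid edges from $T_n$ to
$Y$, $Y'$ and $Y''$, a dashed edge from $Y'$ to $Y''$, and new order relations,
according to the following table; the ordering is completed by transitivity.
\begin{equation}  \label{table}
\begin{array}{c|c|c}
Y & Y',\, Y'' & \text{new relations} \\ \hline
Z_1 & Z_2,\, W_2 & W_2 \prec T_n \prec Z_1, Z_2 \\
W_1 & Z_2,\, W_2 & W_1, W_2 \prec T_n \prec Z_2 \\
Z_2 & Z_1,\, W_1 & W_1 \prec T_n \prec Z_1, Z_2 \\
W_2 & Z_1,\, W_1 & W_1, W_2 \prec T_n \prec Z_1
\end{array}
\end{equation}

Call radii $r_1,\dots,r_n>0$ {\em admissible} if $T_j \prec T_k$ implies
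$r_j<r_k$. For such radii, the conformal four-point integral of the diagram is
$$
l^{(n)}(Z_1,Z_2;W_1,W_2) = \Bigl( \frac i{2\pi^3} \Bigr)^n
\int_{U(2)_{r_1} \times \dots \times U(2)_{r_n}}
\frac{\prod_{\text{dashed } AB} N(A-B)}{\prod_{\text{solid } AB} N(A-B)}
\, dV_{T_1} \cdots dV_{T_n},
$$
the products being taken over the edges. It is defined when
$Z_j \in \BB D^-_{r_k}$ for all $T_k \prec Z_j$ and
$W_j \in \BB D^+_{r_k}$ for all $T_k \succ W_j$.

In fact, $W_1,W_2 \prec T_k \prec Z_1,Z_2$ for every $k$.
For, if this holds in the $(n-1)$-loop diagram, then for all $k<n$ we get
\begin{equation}  \label{nested}
\begin{aligned}
& W_1,W_2 \prec T_k \prec T_n \prec Z_1,Z_2
&& \text{if $Y$ is $Z_1$ or $Z_2$}, \\
& W_1,W_2 \prec T_n \prec T_k \prec Z_1,Z_2
&& \text{if $Y$ is $W_1$ or $W_2$}.
\end{aligned}
\end{equation}
So the domain of $l^{(n)}$ is simply
\begin{equation}  \label{domain}
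Z_1,Z_2 \in \BB D^-_{\max r_k}, \qquad W_1,W_2 \in \BB D^+_{\min r_k}.
\end{equation}
Integrating over $T=T_n$ last, we obtain the recursion
\begin{equation}  \label{recursion}
l^{(n)} = \frac i{2\pi^3} \int_{T \in U(2)_{r_n}}
\frac{N(Y'-Y'') \cdot l^{(n-1)} \big|_{Y=T}}{N(Y-T) \, N(Y'-T) \, N(Y''-T)} \,dV.
\end{equation}
Here $l^{(n-1)}$ is taken with the admissible radii $r_1,\dots,r_{n-1}$,
and by (\ref{nested}) it is evaluated at points of its own domain.

\subsection{Magic Identities}

The last sentence of the following statement is Theorem 1 of \cite{L3}.

\begin{thm}  \label{magic}
For every $n$-loop box diagram and every admissible choice of radii,
formula (\ref{formula}) holds on the whole domain (\ref{domain}).
In particular, the integrals $l^{(n)}$ and $\tilde l^{(n)}$ of any two $n$-loop
box diagrams satisfy
$$
l^{(n)}(Z_1,Z_2;W_1,W_2) = \tilde l^{(n)}(Z_1,Z_2;W_1,W_2)
$$
wherever both are defined.
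\end{thm}

\section{Preliminaries}  \label{preliminaries}

\subsection{An Integral over $U(2)$}

\begin{lem}  \label{triangle}
If $Z \in \BB D^-_r$, $W \in \BB D^+_r$ and $s,s' \in [0,1]$, then
$$
\frac i{2\pi^3} \int_{X \in U(2)_r} \frac{dV}{N(Z-sX) \, N(X) \, N(X-s'W)}
= \int_0^1 \frac{dt}{N(Z-ss'tW)}.
$$
\end{lem}

\begin{proof}
Let $\chi_k(A)$ be the trace of $A \in \HC$ on the $k$-th symmetric power of
$\BB C^2$. If $A$ has eigenvalues $x$, $y$, then
$\chi_k(A) = x^k + x^{k-1}y + \dots + y^k$. Hence
$|\chi_k(A)| \le (k+1)\|A\|^k$ and
$$
\frac1{N(1-A)} = \sum_{k \ge 0} \chi_k(A) \qquad \text{for } \|A\|<1.
$$
The symmetric powers are pairwise non-isomorphic irreducible representations of
$U(2)$ of dimensions $k+1$. Schur's orthogonality relations for their matrix
coefficients give
$$
\int_{U(2)} \chi_k(AU) \, \chi_m(U^{-1}B) \,dU
= \delta_{km} \frac{\chi_k(AB)}{k+1}, \qquad A,B \in \HC.
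$$
Take $A=srZ^{-1}$ and $B=s'W/r$; both have norm less than one.
By (\ref{Haar}), the left hand side of the lemma multiplied by $N(Z)$ equals
$$
\int_{U(2)} \frac{dU}{N(1-AU) \, N(1-U^{-1}B)}
= \sum_{k \ge 0} \frac{\chi_k(AB)}{k+1} = \int_0^1 \frac{dt}{N(1-tAB)}.
$$
It remains to note that $N(Z) \, N(1-tAB) = N(Z-ss'tW)$.
\end{proof}

\subsection{The Polynomial $Q_t$}

The polynomial (\ref{Q}) becomes a single determinant when $Z_2$ is sent to
infinity. Write $\hat Y = (Z_2-Y)^{-1}$ whenever this inverse exists. Then
\begin{equation}  \label{difference}
\hat X - \hat Y = \hat X (X-Y) \hat Y.
\end{equation}
Like every quadratic form, $N$ satisfies
$$
N\bigl( tA+(1-t)B \bigr) = tN(A) + (1-t)N(B) - t(1-t)N(A-B).
$$
Substituting $A = \hat Z_1 - \hat W_1$, $B = \hat Z_1 - \hat W_2$ and applying
(\ref{difference}) to each of the three terms, we find
\begin{equation}  \label{Q-det}
N\bigl( \hat Z_1 - t \hat W_1 - (1-t) \hat W_2 \bigr)
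= N(\hat Z_1) N(\hat W_1) N(\hat W_2) \cdot Q_t(Z_1,Z_2;W_1,W_2).
\end{equation}

\begin{lem}  \label{nonvanishing}
If $Z_1,Z_2 \in \BB D^-_r$, $W_1,W_2 \in \BB D^+_r$ and $t \in [0,1]$, then
$Q_t(Z_1,Z_2;W_1,W_2) \ne 0$.
\end{lem}

\begin{proof}
The matrices $\hat W_1$ and $\hat W_2$ exist.
Multiplying (\ref{Q-det}) by $N(Z_2-Z_1)$ gives
$$
N\Bigl( 1 - (Z_2-Z_1) \bigl( t \hat W_1 + (1-t) \hat W_2 \bigr) \Bigr)
= N(\hat W_1) N(\hat W_2) \cdot Q_t,
$$
which by continuity holds even if $Z_2-Z_1$ is not invertible.
Suppose that $Q_t=0$. Then there is a vector $v \ne 0$ such that
$$
v = (Z_2-Z_1)u, \qquad \text{where} \quad u = tu_1+(1-t)u_2, \quad
u_j = \hat W_j v \ne 0.
$$
The function $\varphi(x) = |Z_2x-v|^2 - r^2|x|^2$ is convex on $\BB C^2$, since
its quadratic part $|Z_2x|^2 - r^2|x|^2$ is positive definite.
From $Z_2u_j-v = W_ju_j$ we get $\varphi(u_j)<0$ for $j=1,2$, hence
$\varphi(u)<0$. But $Z_2u-v = Z_1u$ gives $\varphi(u) \ge 0$, a contradiction.
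\end{proof}

\section{Proof of Magic Identities}  \label{proof-section}

\subsection{A Composition Law for $1/Q_t$}

\begin{prop}  \label{composition}
If $Z_1,Z_2 \in \BB D^-_r$, $W_1,W_2 \in \BB D^+_r$ and $s,s' \in [0,1]$, then
\begin{multline}  \label{main}
\frac i{2\pi^3} \int_{T \in U(2)_r} \frac{N(Z_2-W_2)^2 \,dV}
{Q_s(Z_1,Z_2;T,W_2) \, N(Z_2-T) \, N(W_2-T) \, Q_{s'}(T,Z_2;W_1,W_2)} \\
= \int_0^1 \frac{dt}{Q_{ss't}(Z_1,Z_2;W_1,W_2)}.
\end{multline}
\end{prop}

\begin{proof}
By Lemma \ref{nonvanishing}, no denominator vanishes (for the factors $Q_s$ and
$Q_{s'}$, apply the lemma with a radius slightly larger and slightly smaller
than $r$ respectively). Fix $Z_1$ and $W_1$. Both sides are then holomorphic
functions of $(Z_2,W_2)$ on the connected set $\BB D^-_r \times \BB D^+_r$.
By the identity theorem, it is enough to prove (\ref{main}) when
$\|Z_2^{-1}\|$ and $\|W_2\|$ are sufficiently small.

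We move $W_2$ to $0$ and $Z_2$ to $\infty$ by the map
$$
g(Y) = Z_2 (\hat Y - \hat W_2)(Z_2-W_2) = Z_2 \hat Y (Y-W_2)
= (1-YZ_2^{-1})^{-1}(Y-W_2).
$$
Its differential at $T$ is $H \mapsto Z_2 \hat T H \hat T (Z_2-W_2)$.
Using this, the second expression for $g$, and the first expression together
with (\ref{Q-det}), we obtain in turn
\begin{equation}  \label{g}
\begin{aligned}
g^*dV &= N(Z_2)^2 N(\hat T)^4 N(Z_2-W_2)^2 \,dV, \\
N\bigl( g(T) \bigr) &= N(Z_2) N(\hat T) N(W_2-T), \\
N\bigl( g(X) - t g(Y) \bigr) &= N(Z_2) N(\hat X) N(\hat Y) \, Q_t(X,Z_2;Y,W_2).
\end{aligned}
\end{equation}
Put $Z=g(Z_1)$, $W=g(W_1)$, $c = N(Z_2) N(\hat Z_1) N(\hat W_1)$, and let
$$
\omega = \frac{dV}{N(Z-sX) \, N(X) \, N(X-s'W)}
$$
be the form in the variable $X$ from Lemma \ref{triangle}.
By (\ref{g}), the form integrated on the left of (\ref{main}) is
$c \cdot g^*\omega$, and the integrand on the right is $c/N(Z-ss'tW)$.
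So (\ref{main}) follows from Lemma \ref{triangle} once we know that
$Z \in \BB D^-_r$, $W \in \BB D^+_r$ and
\begin{equation}  \label{Stokes}
\int_{U(2)_r} g^*\omega = \int_{U(2)_r} \omega.
\end{equation}

Choose $0<r'<r<r''$ with $W_1 \in \BB D^+_{r'}$ and $Z_1 \in \BB D^-_{r''}$.
Then $\Omega = \BB D^-_{r'} \cap \BB D^+_{r''}$ is an open neighborhood of the
compact set $U(2)_r$. As $Z_2^{-1}$ and $W_2$ tend to zero, $g$ tends to the
identity map uniformly on bounded sets. Thus, when they are small enough,
$W \in \BB D^+_{r'}$, $Z \in \BB D^-_{r''}$, and the segment from $T$ to $g(T)$
lies in $\Omega$ for every $T \in U(2)_r$.
By the first two conditions, $\omega$ is holomorphic on $\Omega$, and it is
closed because it has top holomorphic degree. By the third,
$g: U(2)_r \to \Omega$ is homotopic to the inclusion.
Now (\ref{Stokes}) follows from Stokes' theorem.
\end{proof}

\subsection{Proof of Theorem \ref{magic}}

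\begin{proof}
We use induction on $n$. By (\ref{Q}),
\begin{equation}  \label{Q_1}
\begin{aligned}
Q_1(Z_1,Z_2;T,W_2) &= N(Z_1-T) \, N(Z_2-W_2), \\
Q_1(T,Z_2;W_1,W_2) &= N(W_1-T) \, N(Z_2-W_2).
\end{aligned}
\end{equation}
Hence for $s=s'=1$ the left hand side of (\ref{main}) is $l^{(1)}$,
which settles the case $n=1$.

Let $n \ge 2$. The simultaneous exchange $Z_1 \leftrightarrow Z_2$,
$W_1 \leftrightarrow W_2$ preserves the one-loop diagram, the rules
(\ref{table}) and the polynomial $Q_t$. So we may assume that the last
slingshot is attached at $Y=Z_1$ or at $Y=W_1$.
Insert formula (\ref{formula}) for $l^{(n-1)}$ into (\ref{recursion}) and write
$p = t_1 \cdots t_{n-1}$. The integrand is continuous on a compact set by
Lemma \ref{nonvanishing}, so we may change the order of integration:
$$
l^{(n)} = \int_{[0,1]^{n-1}} \biggl( \frac i{2\pi^3} \int_{U(2)_{r_n}}
\frac{N(Z_2-W_2) \,dV}{N(Y-T) \, N(Z_2-T) \, N(W_2-T) \, Q_p \big|_{Y=T}}
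\biggr) dt_1 \cdots dt_{n-1}.
$$
By (\ref{Q_1}), the expression in parentheses is the left hand side of
(\ref{main}) with $r=r_n$, where $(s,s')=(1,p)$ if $Y=Z_1$ and $(s,s')=(p,1)$
if $Y=W_1$. In both cases it equals
$\int_0^1 dt_n / Q_{pt_n}(Z_1,Z_2;W_1,W_2)$. This proves (\ref{formula}).
\end{proof}

We end with two consequences of (\ref{formula}).
The second one is a key step of the proof in \cite{L3}.

\begin{cor}  \label{consequences}
Let $l^{(n)}$ be the integral of any $n$-loop box diagram.
\begin{enumerate}
\item
At a point of (\ref{domain}), factor $Q_t = Q_0 \cdot (1-xt)(1-yt)$.
Then $x,y \in \BB C \setminus [1,\infty)$ and
$$
l^{(n)}(Z_1,Z_2;W_1,W_2)
= \frac1{N(Z_1-W_2) \, N(Z_2-W_1)} \cdot \frac{\Li_n(x)-\Li_n(y)}{x-y},
$$
where $\Li_n$ is the principal branch of the polylogarithm, and the last
quotient means $\Li_n'(x)$ if $x=y$.
\item
The function $l^{(n)}$ is annihilated by
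$\square = 4(\partial_{11}\partial_{22} - \partial_{12}\partial_{21})$
in each of its four variables.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{nonvanishing}, $Q_0 \ne 0$ and $x,y \notin [1,\infty)$.
The first part follows from
$$
\frac{x-y}{(1-xt)(1-yt)} = \frac x{1-xt} - \frac y{1-yt}, \qquad
\Li_n(x) = \int_{[0,1]^n} \frac{x \, dt_1 \cdots dt_n}{1-xt_1 \cdots t_n},
$$
and by passing to the limit if $x=y$.

For the second part, fix $t$. When $t \hat W_1 + (1-t) \hat W_2$ is invertible,
it equals $\hat P$ for some $P$ independent of $Z_1$. Then, by
(\ref{difference}) and (\ref{Q-det}), $Q_t$ as a function of $Z_1$ is a constant
multiple of $N(Z_1-P)$, whose reciprocal is annihilated by $\square$.
So the rational function $\square_{Z_1} (1/Q_t)$ vanishes on a non-empty open
set, hence identically. The same holds for the other variables, since $Q_t$
is unchanged by exchanging the indices $1$ and $2$, and by exchanging
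the letters $Z$ and $W$. Now differentiate (\ref{formula}) under the
integral sign.
\end{proof}

\end{document}
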